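# Walksat with Greedy Moves Stalls at the Clustering Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi$ be a random $k$-CNF with $n$ variables and $m$ clauses. We analyze the Walksat algorithm of Selman, Kautz and Cohen, which prefers flips that break few clauses and mixes in random flips with probability $p$. We prove that for all $\varepsilon,p>0$ and large $k$ it needs exponential time w.h.p. as soon as $m/n\ge(1+\varepsilon)2^k\ln k/k$. This is asymptotically the clustering threshold, and the density up to which efficient algorithms are known. The result holds for every tie-breaking rule, even a computationally unbounded one. The closest previous bound, due to Coja-Oghlan, Haqshenas and Hetterich, concerns the walk without greedy moves and requires $m/n=\Omega(2^k\ln^2k/k)$.

## 1 Introduction

Let $\Phi=\Phi_k(n,m)$ be a formula on a set $V$ of $n$ variables whose $m$ clauses are drawn independently and uniformly from the $2^k\binom nk$ clauses with $k$ distinct variables. For large $k$, the formula is satisfiable w.h.p. up to a density $m/n$ of about $2^k\ln2$ [10]. Efficient algorithms are known only up to about $2^k\ln k/k$ [7], where the set of solutions breaks into clusters [1].

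Some of the most successful solvers for random formulas use local search, and it is natural to ask whether they too are stopped at this density. The question is difficult because these solvers reassign variables and may be run for a very long time. They then inspect every clause many times, and no fresh randomness is left for the analysis to use.

The standard solver of this kind is due to Selman, Kautz and Cohen [20]. The *break count* of a variable $x$ under an assignment $\sigma$ is the number of clauses in which $x$ supplies the only true literal. These are the clauses that flipping $x$ would violate.

> **Algorithm 1.1.** `Walksat`$(\Phi,p)$
>
> 0. Choose $\sigma\in\{0,1\}^V$ uniformly at random.
> 1. While $\sigma$ violates some clause, repeat Steps 2–4.
> 2. Choose a violated clause $C$ uniformly at random.
> 3. If $C$ contains variables of break count $0$, flip a uniformly random one of them.
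> 4. Otherwise, with probability $p$ flip a uniformly random variable of $C$, and with probability $1-p$ flip a variable of $C$ of least break count.

Our lower bound applies to a much larger class of algorithms.

**Definition 1.2.** A *$p$-noisy heuristic* starts from a uniformly random assignment. In each step it chooses a uniformly random violated clause $C$ and makes one of two moves.

- A *noise move* flips a uniformly random variable of $C$.
- A *greedy move* flips a variable $x$ of $C$ such that fewer than $\ln k$ variables of $C$ have a smaller break count than $x$.

The kind of move, and the variable of a greedy move, may depend in any way on $\Phi$, on $C$, on the past and on private coins. The only requirement is that if $C$ has no variable of break count $0$, then the conditional probability of a noise move is at least $p$.

The class contains Algorithm 1.1, its refinements by tie-breaking such as [6], and variants that adapt the noise level within $[p,1]$. Memory and computation are unlimited, so a heuristic may even know all solutions of $\Phi$.

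**Theorem 1.3.** *For all $\varepsilon,p\in(0,1]$ there is $k_0$ such that for $k\ge k_0$ and*
$$(1+\varepsilon)\,2^k\ln k/k\le m/n\le 2^k$$
*the formula $\Phi$ has the following property w.h.p. For every $p$-noisy heuristic, with probability at least $1-\exp(-n/(k\ln k))$, each assignment visited in the first $\exp(n/(k\ln k))$ steps violates at least $\frac p{20}2^{-k}m$ clauses.*

For $m/n>2^k$ the formula is unsatisfiable w.h.p., so the theorem covers all satisfiable densities above the threshold. A random assignment violates about $2^{-k}m$ clauses. Thus, in exponential time the algorithm gains only a bounded factor over its starting point. A short argument shows that this plateau disappears below the threshold, so the constant $1$ in Theorem 1.3 is optimal.

**Proposition 1.4.** *Let $0<\kappa<1$ and $p\in[0,1]$, let $k$ be large, and let $m/n\sim\kappa\,2^k\ln k/k$. W.h.p. Algorithm 1.1 reaches within $n$ steps an assignment that violates at most $(\ln k)^{-1/5}2^{-k}m$ clauses.*

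Proposition 1.4 does not assert that a solution is found. Theorem 1.3 does not cover $p=0$, or rules that rank variables mainly by the number of clauses they repair.

**Related work.** Rigorous work on random formulas has concentrated on the *pure* walk of Papadimitriou [16] and Schöning [18], which makes only noise moves. Coja-Oghlan and Frieze [8] proved that it runs in linear time for $m/n\le2^k/(25k)$ and large $k$. They also singled out the analysis of algorithms that reassign variables as a major gap in the theory. Positive results for $k=2$ and $k=3$ appear in [4] and [2]. Non-rigorous calculations [3, 21] place the threshold of the pure walk near $2^k/k$. Greedy moves make a large difference in experiments: on random 3-SAT they extend the range of linear running time from about density $2.7$ to about $4.2$ [19].

Coja-Oghlan, Haqshenas and Hetterich [9] proved that the pure walk needs exponential time for $m/n\ge c\,2^k\ln^2k/k$, with $c$ a large constant. They use the fact that a random flip tends to lead away from any given near-solution. Greedy moves may reverse this drift. We know of no earlier superlinear lower bound for Algorithm 1.1 on satisfiable random formulas.

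Other lower bounds concern algorithms that do not reassign variables [11, 12], or local algorithms and low-degree polynomials. Bresler and Huang [5] proved that the latter fail above about $4.911\cdot2^k\ln k/k$, and Huang and Sellke [15] strengthened the conclusion. These arguments rest on stability under small changes of the formula, which is not known for long runs of local search.

We borrow from [9] the use of quasirandom properties that exclude many well-separated bad assignments. That idea goes back to the overlap structures of [11, 17]. Trees of correlated copies were used by Huang and Sellke [14], who branch the input. We keep the input fixed and branch the run of the algorithm. The role of variables of break count $0$ at density $2^k\ln k/k$ is familiar from [7].

## 2 Preliminaries

Write $\ell=\ln k$ and $N=n/k$, and define $\rho$ by $2^{-k}m=\rho N$. Until Section 6 we have $(1+\varepsilon)\ell\le\rho\le k$. We fix $\varepsilon,p$, take $k$ large, and then take $n$ large. Unless stated otherwise, $O(\cdot)$, $\Omega(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$. They are uniform in $n$ and $\rho$ but may depend on $\varepsilon$ and $p$. We omit floors and ceilings.

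Let $U(\sigma)$ be the number of clauses of $\Phi$ violated by $\sigma$. A clause is *critical for $x$* if $x$ supplies its only true literal. Let $\mathcal K(\sigma)$ be the set of all possible clauses with at most one true literal under $\sigma$. A set of variables *meets* a clause if it contains one of its variables.

All probabilities over $\Phi$ are computed in the Poisson model. Each possible clause occurs an independent Poisson number of times, and the intensity measure $\mu$ is uniform with total mass $m$. Conditioning on exactly $m$ clauses recovers the original model and costs a factor polynomial in $n$. This is harmless, as our bounds are exponentially small in $n$. We write $|\Phi\cap A|$ for the number of clauses of $\Phi$ in $A$, with multiplicity.

The clauses violated by a given $\sigma$ have measure $\rho N$, and their variable sets are uniform $k$-sets. The clauses critical for a given $x$ have measure $\rho$, and their other variables form a uniform $(k-1)$-set.

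Besides the Chernoff bounds we use three standard facts. For any function $g\ge0$ on clauses,
$$\mathrm E\prod_{C\in\Phi}g(C)=\exp\int(g-1)\,d\mu.\tag{2.1}$$
For a binomial or Poisson variable $Y$ and $y>0$,
$$\mathrm P[Y\ge y]\le(e\,\mathrm EY/y)^y.\tag{2.2}$$
If $A$ is a uniform $j$-subset of a ground set in which $S$ has density $s$, then for all real $\theta$ [13],
$$\mathrm E\,e^{\theta|A\cap S|}\le\exp(js(e^\theta-1)).\tag{2.3}$$

**Lemma 2.1.** *With probability at least $1-e^{-n/2}$, for all assignments $\sigma$ and all $S\subset V$,*
$$U(\sigma)\le4n\qquad\text{and}\qquad\sum_{C\in\Phi\text{ violated by }\sigma}\bigl(|C\cap S|-2k|S|/n\bigr)_+\le3n.\tag{2.4}$$

*Proof.* As $\rho N\le n$, we have $\mathrm P[U(\sigma)>4n]\le e^{(e-5)n}$. By (2.3), a uniform $k$-set $A$ satisfies $\mathrm E\exp((|A\cap S|-2k|S|/n)_+)\le2$. By (2.1), the exponential of the sum in (2.4) therefore has mean at most $e^n$. So the sum exceeds $3n$ with probability at most $e^{-2n}$. Take union bounds over $\sigma$ and $S$. $\square$

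We note two consequences of (2.4). Let $\pi_\sigma$ be the law of a uniform variable of a uniform violated clause. Then
$$\pi_\sigma(S)\le2|S|/n+3N/U(\sigma)\quad\text{for all }S\subset V.\tag{2.5}$$
Moreover, any $7N$ violated clauses together contain more than $n/4$ variables. Otherwise, with $S$ the set of these variables, each of the clauses would contribute at least $k/2$ to the sum in (2.4).

**Lemma 2.2.** *If $\sigma,\sigma'$ differ on at least $p\ell^2N/2$ variables, then $\mu(\mathcal K(\sigma)\cap\mathcal K(\sigma'))\le k^{-20}N$.*

*Proof.* A clause in the intersection has at most two variables on which $\sigma,\sigma'$ differ. By (2.3) with $\theta=-1$, a uniform $k$-set has this property with probability at most $e^{2-0.3p\ell^2}\le k^{-23}$. Finally, $\mu(\mathcal K(\sigma))=(k+1)\rho N$. $\square$

Let $h(t)=1-t+t\ln t$. This function decreases from $1$ to $0$ on $[0,1]$, and $(1-t)^2/2\le h(t)\le(1-t)^2$ there. Define $z\in(0,1)$ and $\alpha$ by
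$$\rho\,h(z)=\ell-5\ln\ell,\qquad\alpha=1-z.\tag{2.6}$$

**Lemma 2.3.** *We have $z\ge z_0$ for some $z_0=z_0(\varepsilon)>0$. Furthermore, $\ell/2\le\rho\alpha^2\le2\ell$ and $\mathrm P[\mathrm{Po}(\rho)\le z\rho]\ge\ell^4/k$.*

*Proof.* The first claim follows from $h(z)\le1/(1+\varepsilon)$, and the second from the bounds on $h$. Let $j$ be one of the $\lceil\sqrt{\rho/\ell}\,\rceil$ largest integers not exceeding $z\rho$. On $[j/\rho,z]$ we have $|h'(t)|=|\ln t|=O(\sqrt{\ell/\rho})$. Hence $\rho h(j/\rho)\le\rho h(z)+O(1)$. Stirling's formula gives
$$\mathrm P[\mathrm{Po}(\rho)=j]\ge e^{-\rho h(j/\rho)}/(e\sqrt\rho).$$
Summing over these $j$ yields $\Omega(\ell^{9/2}/k)$. $\square$

## 3 Outline of the analysis

*Throughout Sections 3–5 we use the parameters*
$$R=\ell^2,\quad T=(\ln\ell)^2,\quad L=k\ell^{-7/2},\quad M=\ell^3,\quad c=p/20,\quad\gamma=p^2/10^5.$$
*A* round *consists of $N$ steps.*

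Call a variable *free* if its break count is $0$, and *cheap* if its break count is at most $z\rho$. Call a clause *poor* if it contains fewer than $\ell$ cheap variables. A greedy move in a clause that is not poor flips a cheap variable.

Here is the intuition. Break counts are roughly Poisson with mean $\rho$, so a typical clause has cheap variables but no free one. A greedy move breaks about $z\rho$ clauses and a noise move about $\rho$. In equilibrium a flip therefore repairs about $(z+p\alpha)\rho$ clauses. These are exactly the clauses that flipping the variable back would break. Hence a recently flipped variable is not cheap, and greedy moves do not undo the noise. The walk keeps moving and never settles near a solution.

To maintain this picture for exponential time we need a union bound over all $2^n$ positions of the walk. But from a fixed position the picture can fail with probability as large as $\exp(-O(\ell N))$. We therefore run many independent copies of the algorithm. Noise drives them into nearly disjoint parts of the formula, so that the costs of their failures add up.

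One level of copies is not enough, because they share clauses at first, and the resulting error is as large as the cost we want to detect. So we branch twice: first into $L$ distant positions, and then into $M$ short runs from each position. As $M$ is only polylogarithmic in $k$, the variables shared by these $M$ runs can be specified at negligible cost.

### Good times

It is convenient to start the process at time $-(R+T)N$, at a uniformly random assignment. Until time $0$, each step flips a uniformly random variable of $V$. The assignment $\sigma_0$ is then uniform, and from time $0$ on we run the heuristic. Step $t$ leads from $\sigma_t$ to $\sigma_{t+1}$. The *history* at time $t$ comprises all earlier random choices.

Let $W_t$ be the set of variables flipped in the $RN$ steps before time $t$. Let $W_t^1$ be the set of those flipped exactly once in these steps. All negative times are *good*. A time $t\ge0$ is *good* if $\sigma_t$ satisfies the following conditions.

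- **G1.** $U(\sigma_t)\ge c\rho N$.
- **G2.** Fewer than $\gamma N$ variables outside $W_t$ are free.
- **G3.** Fewer than $\gamma N$ variables in $W_t$ are free.
- **G4.** Fewer than $\gamma N$ variables in $W_t^1$ are cheap.
- **G5.** Every $S\subset V$ meets at most $10\rho|S|+\rho N/T^3$ violated clauses.
- **G6.** Fewer than $7N$ violated clauses are poor.

At a good time $t\ge0$ we mark some violated clauses as follows. While some variable lies in more than $20\rho$ unmarked violated clauses, pick the least such variable and mark these clauses. If $S$ is the set of picked variables and $H$ the number of marked clauses, then $20\rho|S|\le H\le10\rho|S|+\rho N/T^3$. Thus $H\le2\rho N/T^3$.

We distinguish four types of steps at good times.

- A step is *diffuse* if $t<0$, or if it is a noise move at a variable $x$ with $\pi_{\sigma_t}(x)\le4/n$.
- A greedy move in a clause that is not poor is *light* if the clause is unmarked.
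- Such a move is *heavy* if the clause is marked.
- All other steps are *stray*.

Independently of its type, step $t$ is a *reversal* if it flips a variable of $W_t^1$.

**Lemma 3.1.** *Assume (2.4), and condition on a history for which time $t$ is good. Step $t$ has the following properties.*

1. *For each $x$, it is a diffuse step at $x$ with probability at most $4/n$, and a light step at $x$ with probability at most $20/(cN)$.*
2. *It is heavy with probability at most $2/(cT^3)$, and stray with probability at most $13/(c\rho)$.*
3. *It is a reversal with probability at most $p/50$.*
4. *If $|S|\le n\ell^{-1/3}$, it is a diffuse step at a variable outside $S\cup W_t$ with probability at least $0.98p$.*

*Proof.* For $t<0$ all claims are clear. Let $t\ge0$, $\pi=\pi_{\sigma_t}$ and $U=U(\sigma_t)$. The probability of a noise move at $x$ is at most $\pi(x)$. Claim 1 and the bound for heavy steps follow from G1 and the definitions.

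The set $Y=\{x:\pi(x)>4/n\}$ has $2|Y|/n\le\pi(Y)/2$, so $\pi(Y)\le6N/U$ by (2.5). Together with G6 this proves claim 2.

Let $X$ consist of the free variables and the cheap variables of $W_t^1$. By G2–G5, $X$ meets at most $30\gamma\rho N+\rho N/T^3\le pU/100$ violated clauses. A reversal is a noise move in $W_t$, a move in a poor clause, or a move in a clause that meets $X$. The first two possibilities have probability $o(1)$, which proves claim 3.

Finally, a noise move occurs with probability at least $p(1-p/100)$, and $\pi(Y\cup S\cup W_t)=o(1)$ by (2.5). This proves claim 4. $\square$

Consider a stretch of $r\in\{T,R\}$ rounds and a set $S\subset V$. A variable is *lasting* if it lies outside $S$ and the stretch flips it exactly once, by a diffuse step. The stretch is *regular* with respect to $S$ if the following hold.

- There are at least $prN/2$ lasting variables, and at least $pN/2$ of them are flipped in the last round.
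- If $r=T$, there are at most $N/T$ heavy steps and at most $N/T^4$ stray steps.

**Lemma 3.2.** *Assume (2.4). Fix the history before the stretch and a set $S$ with $|S|\le n\ell^{-1/3}$. The probability that all steps of the stretch are taken at good times and the stretch is not regular is at most $2\exp(-N/T^4)$.*

*Proof.* While times are good, Lemma 3.1 lets us compare the numbers of steps of each kind with binomial variables. Except with probability $2R\exp(-\Omega(N))$, each round contains at most $0.1pN$ reversals and at least $0.9pN$ diffuse steps at variables outside $S\cup W_t$.

The variable of such a diffuse step was not flipped earlier in the stretch. If it is flipped again within the stretch, then its next flip is a reversal. So there are at least $0.8prN$ lasting variables, and at least $0.8pN$ of them are flipped in the last round.

By (2.2), the bounds on heavy and stray steps fail with probabilities at most $e^{-N/T}$ and $e^{-N/T^4}$. $\square$

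### Branching

A *star* consists of assignments $\sigma^0,\sigma^1,\dots,\sigma^L$ and sets $D_1,\dots,D_L$ of at most $RN$ variables each. We require that $\sigma^i$ agrees with $\sigma^0$ outside $D_i$, and that
$$D_i^*=\{x:\sigma^i(x)\ne\sigma^0(x)\}\setminus\bigcup_{j\ne i}D_j$$
has at least $pRN/2$ elements, for each $i\ge 1$. The number of stars is at most
$$2^n(2ek/R)^{LRN}\le2^n e^{n/\sqrt\ell}\le e^n.\tag{3.1}$$

We say that $L$ continuations of a common history, each $R$ rounds long, *form a star* if the following data do. The assignment $\sigma^0$ is their starting point, $\sigma^i$ is the endpoint of the $i$th continuation, and $D_i$ is the set of variables it flips.

**Lemma 3.3.** *Assume (2.4) and fix a history. Let $\mathcal A$ be a set of continuations by $R$ rounds, all of whose steps are taken at good times. If $\mathcal A$ has conditional probability $q>2L\exp(-N/T^4)$, then some $L$ members of $\mathcal A$ form a star.*

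*Proof.* Take $L$ independent continuations. They all lie in $\mathcal A$ with probability $q^L$. Condition on all but the $i$th and apply Lemma 3.2 with $S=\bigcup_{j\ne i}D_j$. The probability that all lie in $\mathcal A$ and the $i$th is not regular is at most $2q^{L-1}\exp(-N/T^4)$. Hence, with positive probability, all lie in $\mathcal A$ and all are regular. The lasting variables of the $i$th then belong to $D_i^*$. $\square$

Condition G6 depends only on the current assignment, and one level of branching suffices for it. The following is proved in Section 4.

**Proposition 3.4.** *W.h.p. there is no star such that G6 fails at each of $\sigma^1,\dots,\sigma^L$.*

For the other conditions we branch again. Fix $t\ge0$ and $L$ continuations of a common history that end at time $t-TN$ and form a star. Extend each of them $M$ times independently by $T$ rounds. We call these $LM$ stretches *runs*. The runs that start at $\sigma^i$ make up *family* $i$.

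A run *fails with type $f$* if all its steps are taken at good times and condition G$f$ is violated at time $t$. A run is *regular* if it is regular with respect to the set of variables that lie in some $D_i$ or are flipped by another run. This set has size at most $(LR+LMT)N\le n\ell^{-1/3}$.

The heart of the proof is the next statement, proved in Section 5.

**Proposition 3.5.** *W.h.p. $\Phi$ has the following property. For every $p$-noisy heuristic, every $t\ge0$, every choice of $L$ continuations as above and every $f\in\{1,\dots,5\}$, the probability that all $LM$ runs are regular and fail with type $f$ is at most $\exp(-LMN)$.*

*Proof of Theorem 1.3 (assuming Propositions 3.4 and 3.5).* Let $\Phi$ satisfy (2.4) and the conclusions of both propositions. Put $q=\exp(-N/T^5)$. For $t\ge0$ and $f\le6$, let $\mathcal F$ be the event that all times before $t$ are good and G$f$ fails at time $t$. We claim that $\mathrm P[\mathcal F]\le q$. Suppose not.

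If $f=6$, then some history at time $t-RN$ gives $\mathcal F$ conditional probability more than $q$. Lemma 3.3 then yields a star that contradicts Proposition 3.4.

If $f\le5$, choose a history at time $t-(R+T)N$ that gives $\mathcal F$ conditional probability more than $q$. Let $\mathcal A$ be the set of its continuations by $R$ rounds after which $\mathcal F$ has conditional probability at least $q/2$. Then $\mathcal A$ has probability at least $q/2$. By Lemma 3.3, some $L$ members of $\mathcal A$ form a star.

Consider the $LM$ runs from this star. They fail with type $f$ independently, each with probability at least $q/2$. Condition on all runs but one and apply Lemma 3.2. This shows that, given that all runs fail with type $f$, any particular run is irregular with probability at most $4\exp(-N/T^4)/q$. So all runs are regular and fail with type $f$ with probability at least
$$\tfrac12(q/2)^{LM}>\exp(-LMN),$$
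contradicting Proposition 3.5.

The claim follows. Since $T^5=o(\ell)$, the probability that some time $t\le e^{N/\ell}$ is not good is at most $6(e^{N/\ell}+1)q\le e^{-N/\ell}$. Condition G1 now gives the theorem. $\square$

The assignment at time $-(R+T)N$ played no role in this proof. Thus the theorem also holds if the heuristic starts from an arbitrary assignment, even a solution, perturbed by $(R+T)N$ random flips.

## 4 Proof of Proposition 3.4

Fix a star, and let $\mathcal S$ be the set of clauses that lie in at least two of $\mathcal K(\sigma^1),\dots,\mathcal K(\sigma^L)$. By Lemma 2.2, $\mu(\mathcal S)\le k^{-18}n$. Thus $|\Phi\cap\mathcal S|<n/8$ except with probability $e^{-2n}$, by (2.2).

Let $\mathcal U_i$ be the set of clauses outside $\mathcal S$ with exactly one true literal under $\sigma^i$. The sets $\mathcal U_i$ are disjoint. Condition on all clauses of $\Phi$ outside their union. This determines $\Phi\cap\mathcal S$ and the clauses violated by each $\sigma^i$. Assume that $|\Phi\cap\mathcal S|<n/8$ and that (2.4) holds at each $\sigma^i$.

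Fix $i$ and a set of $7N$ clauses violated by $\sigma^i$. They contain more than $n/4$ variables. More than $n/8$ of these variables have no critical clause in $\Phi\cap\mathcal S$ under $\sigma^i$. Their break counts are independent Poisson variables with means at most $\rho$, so each is cheap with probability at least $\ell^4/k$ by Lemma 2.3.

If all $7N$ clauses are poor, then fewer than $7\ell N$ of these variables are cheap, whereas the expected number is at least $\ell^4N/8$. By the Chernoff bound this has probability at most $\exp(-\ell^4N/64)$. There are at most $\binom{4n}{7N}\le(2k)^{7N}$ choices for the clauses. Hence G6 fails at $\sigma^i$ with conditional probability at most $\exp(-\ell^4N/100)$.

These events depend on the disjoint sets $\mathcal U_i$, so they are conditionally independent. They all occur with probability at most
$$\exp(-L\ell^4N/100)=\exp(-\sqrt\ell\,n/100)\le e^{-2n}.$$
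A union bound using (3.1), together with Lemma 2.1, completes the proof. $\square$

## 5 Proof of Proposition 3.5

### 5.1 Outline

We bound the probability in Proposition 3.5 by a weighted count $Z$ that depends on $\Phi$, the star and $f$, but not on the heuristic. We then estimate $\mathrm EZ$. There are about $k$ times too many ways to specify the variable of a greedy move, but the variable must be cheap, which has probability about $1/k$. These factors nearly cancel, and what remains is the cost of the failures.

Fix a star and $f\le5$. Index the runs by pairs $a=(i,j)\in[L]\times[M]$, where $i$ is the family. Divide each round into $\rho$ *slots* of $N/\rho$ steps. A *record* $\omega$ specifies the following for each run $a$.

- For each slot $s\le\rho T$, a set $F_{a,s}$ of at most $N/\rho$ variables, each labelled diffuse, light, heavy or stray.
- For each slot $s$, an assignment $\sigma_{a,s}$ that agrees with $\sigma_{a,s-1}$ outside $F_{a,s}$, where $\sigma_{a,0}=\sigma^i$.
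- A *witness* set $Y_a\subset V$.

The data other than the witnesses form the *trajectory* of $\omega$. Write $F_a=\bigcup_sF_{a,s}$ and $\sigma_a=\sigma_{a,\rho T}$.

Let $P_a$ be the set of variables outside $D_1\cup\dots\cup D_L$ that occur in exactly one slot of the whole record, this slot belonging to run $a$, and that are labelled diffuse and change their value in that slot. Records must satisfy three requirements.

- **R1.** Each run has at most $N/T$ heavy labels and at most $N/T^4$ stray labels.
- **R2.** $|P_a|\ge pTN/2$, and at least $pN/2$ elements of $P_a$ occur in the last round.
- **R3.** If $f=1$, then $Y_a=\emptyset$. If $f=5$, then $Y_a$ is arbitrary. Otherwise $|Y_a|=\gamma N$, and:
  - for $f=2$, the set $Y_a$ is disjoint from $F_a$;
  - for $f=3,4$, it is contained in $D_i\cup F_a$;
  - for $f=4$, each of its elements occurs in at most one slot of run $a$, and if so changes its value there.

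Order the slots of a family lexicographically by $(j,s)$. An occurrence $x\in F_{a,s}$ is *new* if $x$ occurs in no earlier slot of the family. If it is new and labelled light or heavy, we attach to it a *greedy set* $B$. This set consists of all possible clauses that are critical for $x$ under $\sigma_{a,s-1}$ and contain no other variable of $F_{a,s}$. Since $|F_{a,s}|\le N/\rho$,
$$\mu(B)\ge\rho-1.\tag{5.1}$$
Let $\nu(\omega)$ be the number of greedy sets.

Let $\mathcal E(\omega)$ be the event that $|\Phi\cap B|\le z\rho$ for every greedy set $B$, and that each run $a$ satisfies the following.

- For $f=1$: $U(\sigma_a)\le c\rho N$.
- For $f=2,3$: all variables of $Y_a$ are free under $\sigma_a$.
- For $f=4$: all variables of $Y_a$ are cheap under $\sigma_a$.
- For $f=5$: $Y_a$ meets more than $10\rho|Y_a|+\rho N/T^3$ clauses of $\Phi$ violated by $\sigma_a$.

Finally, with $\#$ counting labels, let
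$$w(\omega)=\Bigl(\frac4{\rho k}\Bigr)^{\#\text{diffuse}}\Bigl(\frac{20}{c\rho}\Bigr)^{\#\text{light}},\qquad Z=\sum_\omega w(\omega)\mathbf 1_{\mathcal E(\omega)}.$$

**Lemma 5.1.** *Assume (2.4). The probability that all runs are regular and fail with type $f$ is at most $Z$.*

*Proof.* Suppose that this event occurs. Let $F_{a,s}$ be the set of variables flipped in the slot, and let $\sigma_{a,s}$ be the assignment at its end. Label each variable by the type of its first flip in the slot. Regularity gives R1 and R2.

The failure of G$f$ supplies witnesses satisfying R3, because in run $a$ we have $F_a\subset W_t\subset D_i\cup F_a$.

If $B$ is the greedy set of an occurrence of $x$, then all clauses of $B$ are still critical for $x$ when $x$ is first flipped in that slot. As $x$ is cheap at that moment, $|\Phi\cap B|\le z\rho$. So we obtain a record $\omega$ for which $\mathcal E(\omega)$ holds.

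Now fix $\omega$. Each diffuse or light label requires its own step, of that type and at that variable, among the $N/\rho$ steps of its slot. Sum over the choices of these steps and apply Lemma 3.1(1). It follows that the runs produce $\omega$ with probability at most $w(\omega)$. $\square$

### 5.2 Overlaps

Fix a record. For $f=1$, run $a$ has a single *test set*, consisting of all possible clauses violated by $\sigma_a$. For $f=2,3,4$ it has one test set for each $x\in Y_a$, consisting of all possible clauses critical for $x$ under $\sigma_a$. For $f=5$ there are no test sets. Put $\eta=e^{-pT/4}$ and note that $M\eta=o(1)$.

**Lemma 5.2.** *Let $Q$ denote any test set of a run $a$.*

1. *The greedy sets of one family are pairwise disjoint. So are the test sets of one run.*
2. *The clauses of $Q$ that lie in a greedy or test set of another run of the same family have measure at most $\eta\mu(Q)$.*
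3. *The clauses of $Q$ that lie in a greedy set of the same family have measure at most $\lambda\mu(Q)$. Here $\lambda=1-p/6$ for $f=1,4$, while $\lambda=\eta$ for $f=2$ and $\lambda=1$ for $f=3$.*
4. *The sum of $\mu(A\cap A')$ over all pairs of greedy or test sets from different families is at most $N$.*

*Proof.* (1) Test sets of one run, and greedy sets of one slot, are disjoint by definition. Let $B,B'$ be the greedy sets of occurrences of $x,y$, where $y$ occurs in a later slot. As this occurrence is new, $y\ne x$, and $y$ has the same value at the start of both slots. In a clause of $B'$ the literal of $y$ is therefore true at the start of the earlier slot. So the clause is not in $B$.

In (2) and (3), let $x$ be the variable that defines $Q$. For $f=1$, references to $x$ are to be ignored.

(2) Let $C\in Q$ contain a variable $y\in P_a\setminus\{x\}$. The literal of $y$ is false under $\sigma_a$. Hence it is true under $\sigma^i$ and throughout the other runs of the family. If $C$ contains two such variables, then it lies in no greedy or test set of those runs. By R2 and (2.3) with $\theta=-1$, the fraction of $Q$ with at most one such variable is at most $e^{1-0.3pT}\le\eta$.

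(3) For $f=3$ there is nothing to prove. For $f=2$, the literal of $x$ in a clause of $Q$ is true throughout run $a$, and $x\notin F_a$. So $Q$ misses all greedy sets of run $a$, and (2) applies.

Let $f\in\{1,4\}$. Let $F$ be the set of variables other than $x$ that occur in the last round of $a$, so $|F|\le N$. Consider the clauses $C\in Q$ that contain exactly one variable $y$ of $F$, and for which $y\in P_a$. By R2, they form a fraction of $Q$ of at least
$$(k-1)\,\frac{pN/2-1}{n}\Bigl(1-\frac N{n-k}\Bigr)^k=\frac{p}{2e}-o(1)\ge\frac p6.$$
We show that such a clause $C$ lies in no greedy set of the family.

In the other runs the literal of $y$ is always true and $y$ does not occur, which rules out their greedy sets. Suppose that $C$ lies in the greedy set of an occurrence $x'\in F_{a,s}$. Then $x'\ne y$, since $y$ is labelled diffuse. So the literal of $y$ is false under $\sigma_{a,s-1}$, which means that $y$ occurs before slot $s$. Hence $s$ belongs to the last round. As $y$ is the only variable of $F$ in $C$, we must have $f=4$ and $x'=x$. By R3, $x$ changes its value in slot $s$ and never again in run $a$. Its literal is then false under $\sigma_a$, contradicting $C\in Q$.

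(4) Each greedy or test set of run $a$ lies in $\mathcal K(\sigma_{a,s})$ for some $s$, and by (1) a clause lies in at most two of the sets belonging to a given $\sigma_{a,s}$. Assignments from different families differ on at least $pRN-2TN\ge pRN/2$ variables. By Lemma 2.2, the sum is at most $4(LM(\rho T+1))^2k^{-20}N\le N$. $\square$

### 5.3 The probability of a record

Put $G=\frac12\min\{\rho/T^3,\ \ell/\sqrt T\}$.

**Lemma 5.3.** *Fix a trajectory. There is a function $\psi\ge0$ such that, for each run, the sum of $\psi(Y)$ over all witnesses $Y$ allowed by R3 is at most $e^{-GN}$, and*
$$\mathrm P[\mathcal E(\omega)]\le e^{2N}\,(e\ell^5/k)^{\nu(\omega)}\prod_a\psi(Y_a).$$

*Proof.* For each greedy set we use $\mathbf 1\{|\Phi\cap B|\le z\rho\}\le z^{|\Phi\cap B|-z\rho}$. By (2.6) and (5.1),
$$z^{-z\rho}e^{-\alpha\mu(B)}\le e^{1-\rho h(z)}=e\ell^5/k.\tag{5.2}$$
We also use the Bonferroni inequality
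$$\prod_j(1-u_j)\le1-\sum_ju_j+\sum_{j<j'}u_ju_{j'}\qquad(0\le u_j\le1).\tag{5.3}$$

**The cases $f\le4$.** On $\mathcal E(\omega)$ each test set satisfies $|\Phi\cap Q|\le\theta\mu(Q)$, where $\theta=c,0,0,z$ for $f=1,2,3,4$ respectively. For a parameter $\beta\in(0,1]$, bound the indicator of this inequality by $(1-\beta)^{|\Phi\cap Q|-\theta\mu(Q)}$, with $0^0=1$. Then apply (2.1) to
$$g=\prod_B(1-\alpha\mathbf 1_B)\prod_Q(1-\beta\mathbf 1_Q).$$
By (5.3) and Lemma 5.2,
$$\int(g-1)\,d\mu\le N-\alpha\sum_B\mu(B)+\bigl(-\beta+\alpha\beta\lambda+\beta^2M\eta\bigr)\sum_Q\mu(Q).$$
Together with (5.2), this gives the asserted bound on $\mathrm P[\mathcal E(\omega)]$ with $\psi=\exp(\varphi\rho N)$ for $f=1$ and $\psi=\exp(\varphi\rho\gamma N)$ for $f=2,3,4$. Here
$$\varphi=-\theta\ln(1-\beta)-\beta(1-\alpha\lambda)+\beta^2M\eta,$$
and the first term is omitted when $\theta=0$. We choose $\beta$ as follows.

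- **$f=1$.** Take $\beta=1/2$. Since $1-\alpha\lambda\ge p/6$, we get $\varphi\le p\ln2/20-p/12+o(1)\le-p/25$. There is only one witness.
- **$f=2$.** Take $\beta=(1+\varepsilon)\ell/\rho$. Then $\rho\varphi\le-(1+\varepsilon-o(1))\ell$. There are at most $(ek/\gamma)^{\gamma N}=\exp((1+o(1))\ell\gamma N)$ witnesses.
- **$f=3$.** Take $\beta=\ell/\rho$. Then $\rho\varphi\le-(z_0-o(1))\ell$. There are at most $\binom{(R+T)N}{\gamma N}=\exp(O(N\ln\ell))$ witnesses.
- **$f=4$.** Let $z'=1-\alpha\lambda=z+\alpha p/6$, so that $p/6\le z'\le1$. Take $\beta=1-z/z'=\alpha p/(6z')$. Then
$$\varphi=-z'h(z/z')+\beta^2M\eta\le-\beta^2z'/3\le-\alpha^2p^2/108.$$
By Lemma 2.3, $\rho\varphi\le-p^2\ell/216$. There are again at most $\exp(O(N\ln\ell))$ witnesses.

In each case the sum of $\psi$ over the witnesses is $\exp(-\Omega(\ell N))\le e^{-GN}$.

**The case $f=5$.** Let $\mathcal C_a$ be the set of possible clauses that are violated by $\sigma_a$ and meet $Y_a$. Then $\mu(\mathcal C_a)\le\rho|Y_a|$. Bound the indicator of the condition on run $a$ by
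$$\exp\bigl(|\Phi\cap\mathcal C_a|-10\rho|Y_a|-\rho N/T^3\bigr).$$
Apply (2.1) to $g=g_0g_1$, where $g_0=\prod_B(1-\alpha\mathbf 1_B)$ and $g_1=\prod_a(1+(e-1)\mathbf 1_{\mathcal C_a})$. Since $g_0\le1\le g_1$, we have $g-1\le(g_0-1)+(g_1-1)$.

As before, $\int(g_0-1)\,d\mu\le N-\alpha\sum_B\mu(B)$. Moreover,
$$\int(g_1-1)\,d\mu=\sum_{J\ne\emptyset}(e-1)^{|J|}\,\mu\Bigl(\bigcap_{a\in J}\mathcal C_a\Bigr),\tag{5.4}$$
where $J$ ranges over sets of runs.

Let $|J|\ge2$, and let $\Delta_J$ be the set of variables on which the assignments $\sigma_a$, $a\in J$, do not all agree. A clause violated by all of them avoids $\Delta_J$. So the measure in (5.4) is at most $\rho N\exp(-|\Delta_J|/N)$.

The set $\Delta_J$ contains the disjoint sets $P_a$, $a\in J$. Suppose in addition that $J$ involves a set $I$ of at least two families, and pick one run of $J$ from each. Then $\Delta_J$ also contains every variable of $\bigcup_{i\in I}D_i^*$ that occurs in none of the picked runs. These are at least $|I|(pR/2-T)N\ge3\ell|I|N$ further variables.

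Put $v=(e-1)e^{-pT/2}$, so that $(1+v)^M-1\le2Mv\le1$. Treating the sets $J$ within one family separately from the others, we see that the terms of (5.4) with $|J|\ge2$ sum to at most
$$\rho N\Bigl(2LMv+(1+k^{-3})^L-1\Bigr)\le2LMv\rho N+N.$$
The terms with $|J|=1$ contribute at most $2\rho\sum_a|Y_a|$. Hence the asserted bound holds with
$$\psi(Y)=\exp\bigl(-8\rho|Y|-(T^{-3}-2v)\rho N\bigr).$$
Finally, $\sum_Ye^{-8\rho|Y|}\le(1+k^{-8})^n\le e^N$ and $v=o(T^{-3})$. Thus $\sum_Y\psi(Y)\le\exp(-\rho N/(2T^3))\le e^{-GN}$. $\square$

### 5.4 Summing over trajectories

**Lemma 5.4.** *The sum of $w(\omega)(e\ell^5/k)^{\nu(\omega)}$ over all trajectories is at most $\exp(o(G)\,LMN)$.*

*Proof.* The summand is a product with one factor for each labelled occurrence. Multiply each factor by $\zeta$, where $\zeta=\ell^{-6}$ for diffuse and light labels, $\zeta=\ell^{-6}/\rho$ for heavy labels, and $\zeta=1/(k\rho)$ for stray labels.

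We sum over the slots of each family in order. Given the earlier slots, at most $MTN\le\ell^4N$ variables would not be new in the current one. Summed over all variables, the modified factors for the four labels are therefore at most
$$\frac{4n}{\rho k\ell^6},\qquad\frac{20}{c\rho\ell^6}\Bigl(\frac{e\ell^5n}k+\ell^4N\Bigr),\qquad\frac1{\rho\ell^6}\Bigl(\frac{e\ell^5n}k+\ell^4N\Bigr),\qquad\frac n{k\rho}.$$
Their total is $(1+o(1))N/\rho$. Each variable is either absent from the slot, or receives a label and one of two values. So the sum over the contents of the slot is at most $\exp(3N/\rho)$. The modified sum is thus at most $e^{3TN}$ per run.

A run has at most $TN$ labels. By R1, removing the factors $\zeta$ costs at most $\ell^{6TN}\rho^{N/T}(k\rho)^{N/T^4}$ per run. It remains to note that, since $\ell\le\rho\le k$,
$$3T+6T\ln\ell+\frac{\ln\rho}T+\frac{2\ell}{T^4}=o(G).\qquad\square$$

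*Proof of Proposition 3.5.* Lemmas 5.3 and 5.4 give $\mathrm EZ\le\exp(-GLMN/2)$. We have $LMN=n/\sqrt\ell$ and $G\ge\ell/(2T^3)$. Hence Markov's inequality yields
$$\mathrm P[Z>e^{-LMN}]\le\exp\bigl(-(G/2-1)\,n/\sqrt\ell\bigr)\le e^{-2n}.$$
By (3.1), w.h.p. $Z\le e^{-LMN}$ for all stars and all $f\le5$. The assertion follows from Lemmas 2.1 and 5.1. $\square$

## 6 Proof of Proposition 1.4

Here $\rho\sim\kappa\ell$. Put $\delta=1-\kappa$, $d=ke^{-\rho}\sim k^\delta$, $r=\rho^{1/2}$ and $s=\rho^{3/4}$. Fix the initial assignment $\sigma_0$, which is independent of $\Phi$. Call a clause *exceptional* under $\sigma$ if it contains fewer than $d/4$ or more than $2d$ free variables.

W.h.p. $U(\sigma_0)\le2\rho N$, and every $\sigma$ within distance $rN$ of $\sigma_0$ satisfies the following.

- (a) The number of free variables lies between $dN/2$ and $3dN/2$.
- (b) At most $k^{-\delta/2}N$ violated clauses are exceptional.
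- (c) Every set of at most $k^{-\delta/3}N$ variables meets at most $sN/4$ violated clauses.

To see this, fix $\sigma$. The number of free variables is $\mathrm{Bin}(n,e^{-\rho})$, so (a) fails with probability $\exp(-\Omega(dN))$. The violated clauses are independent of the critical ones. Given (a), the number of exceptional violated clauses is therefore Poisson with mean $\rho Ne^{-\Omega(d)}$. By (2.2), (b) fails with probability $\exp(-\Omega(k^{\delta/2}N))$. For (c) there are at most $e^N$ sets, and by (2.2) each fails with probability at most $k^{-\delta sN/16}$. All three bounds allow a union bound over the at most $e^{r\ell N}$ choices of $\sigma$.

Now run Algorithm 1.1 for $rN\le n$ steps, and suppose that $U=U(\sigma_t)>sN$ throughout. A variable that is not free is flipped only if the chosen clause is exceptional. By (b), w.h.p. at most $k^{-\delta/3}N$ steps flip such a variable.

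Call a clause *original* if it has been violated ever since time $0$. Every other violated clause contains a variable that was flipped while it was not free. By (b) and (c), at least $U/2$ violated clauses are therefore original and not exceptional. Let $u(x)$ be the number of these clauses that contain $x$.

A free variable $x$ is flipped with probability at least $u(x)/(2dU)$. The sum of $u(x)$ over the free variables is at least $dU/8$. By (a), those with $u(x)<U/(24N)$ contribute at most $dU/16$ to this sum. So, with probability at least $1/32$, the step repairs at least $s/24$ original clauses.

W.h.p. this happens in at least $rN/64$ of the $rN$ steps, repairing $\Omega(\rho^{5/4}N)$ original clauses in total. But there were at most $2\rho N$ of them. Hence w.h.p. $U(\sigma_t)\le sN\le\ell^{-1/5}2^{-k}m$ for some $t\le rN$. $\square$
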